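# On the breakdown of quantization in the equation modelling the Josephson effect with capacitance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Josephson junction without capacitance has two quantization properties. Its Arnold tongues have interior only for integer rotation numbers, and each integer tongue is pinched at infinitely many points of one vertical line, the adjacencies. We prove that any positive capacitance destroys both properties. For every capacitance and every frequency, the tongues whose rotation numbers have a given denominator contain altogether only finitely many points of zero width with non-zero amplitude. Consequently, for all amplitudes outside a countable set there is a Shapiro step with a stable periodic regime at every rational rotation number. At high frequency the integer tongues have no adjacencies at all. The proof continues a hypothetical family of periodic solutions into the complex domain, where it converges to a family of solutions of an equation with finitely many kicks. Ax's theorem on functional transcendence rules out the limit family.

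## 1 Introduction

### 1.1 Main results

A resistively and capacitively shunted Josephson junction, fed by a direct and an alternating current, is described by the equation
$$\beta\phi''+\phi'+\sin\phi=B+A\sin\omega t'.\tag{1.1}$$
Here $\beta\ge0$ is the normalized capacitance and $\omega>0$ is the frequency. For $\beta>0$ the change of time $t=\omega t'$ gives the forced pendulum equation
$$\ddot x+c\dot x+\nu\sin x=a+s\sin t,\qquad c\ge0,\quad \nu>0,\tag{1.2}$$
where $c=1/(\beta\omega)$, $\nu=1/(\beta\omega^2)$, $a=\nu B$, $s=\nu A$. We also allow $c=0$. The numbers $c,\nu$ are fixed, while $a,s$ vary.

**Definition 1.1.** Let $r=p/q$ be in lowest terms, $q\ge1$. A solution is *$r$-periodic* if $x(t+2\pi q)=x(t)+2\pi p$. The *$r$-th Arnold tongue* is the set of those $(a,s)$ for which an $r$-periodic solution exists. Its section $I_r(s)$ at height $s$ is the *Shapiro step*. A point $(a,s)$ with $s\ne0$ is an *adjacency* of the tongue if $I_r(s)=\{a\}$.

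Each step is a non-empty segment, possibly a point, whose ends depend continuously on $s$ (Proposition 2.1). The number $r$ is proportional to the mean voltage across the junction.

For $\beta=0$ the same definition gives the level sets of the rotation number. In that case the period map is a Möbius transformation, and the following is known.

- Steps of positive length occur only for integer $r$ [18, 4, 12].
- The boundaries of an integer tongue have Bessel asymptotics, and the tongue has infinitely many adjacencies [15].
- These adjacencies lie on the line $B=r\omega$. Glutsyuk, Kleptsyn, Filimonov and Schurov [9] proved this for $\omega\ge1$, and Bibilo and Glutsyuk [3] for all $\omega$.
- As $\omega\to\infty$, the adjacencies tend to zeros of Bessel functions after rescaling [7]. For the limit $\omega\to0$ see [8].

Fractional steps of first order equations with a non-sinusoidal nonlinearity were studied in [12, 10, 20].

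Much less is known for $\beta>0$. The dynamics is non-chaotic for small $\beta$ [16], while simulations show fractional steps and, for larger $\beta$, chaos [14]. Whether the step $I_0$ can be a point is known as the degeneracy problem for the forced pendulum. It is not a point for a generic forcing function (see the survey [17]), but this says nothing about a prescribed forcing.

Every actual junction has some capacitance. This leads to the following question.

**Question.** *For which $\beta>0$ and $\omega>0$ do some fractional tongues remain curves, or some integer tongues keep their infinite chains of adjacencies?*

Our main result shows that neither ever happens.

**Theorem 1.2.** *For every $c\ge0$, $\nu>0$ and $q\ge1$ there are only finitely many pairs $(r,s)$, where $r$ has denominator $q$ and $s\ne0$, such that $I_r(s)$ is a point. In particular, every rational tongue has non-empty interior, and all the integer tongues together have only finitely many adjacencies.*

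A step can be observed only if it carries a stable regime. This is automatic, even for weak damping.

**Theorem 1.3.** *Let $c>0$. If $I_r(s)$ is not a point, then it contains an interval of values of $a$ for which (1.2) has an exponentially stable $r$-periodic solution.*

**Corollary 1.4.** *Fix $\beta>0$ and $\omega>0$.*

1. *For every $A\ne0$ and every $q$, all but finitely many steps with denominator $q$ have positive length and carry stable periodic regimes.*
2. *For all $A$ outside a countable set this holds for every rational step. If moreover $\beta\le1/4$, then the voltage-current characteristic is a devil's staircase: it has a plateau at every rational rotation number.*

At high frequency the length of the $r$-th integer step is approximately proportional to $|J_r(s/\sqrt{1+c^2})|$, see [14]. This approximation vanishes at infinitely many amplitudes. The true length vanishes at no non-zero amplitude.

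**Theorem 1.5.** *For every $c_0>0$ there is a $\nu_0>0$ such that for $0\le c\le c_0$ and $0<\nu<\nu_0$ the integer tongues have no adjacencies. In particular, for every $\beta>0$ this holds for all large $\omega$.*

For an individual tongue, finiteness holds for much more general signals and current-phase relations.

**Theorem 1.6.** *Let $c\ge0$, let $g$ be a non-constant real trigonometric polynomial, and let $f$ be a non-constant real-analytic $2\pi$-periodic function. Then each rational tongue of the equation*
$$\ddot x+c\dot x+g(x)=a+sf(t)\tag{1.3}$$
*has only finitely many adjacencies.*

### 1.2 Idea of the proof and plan of the paper

If a step is a point, then the corresponding equation has a one-parameter family of periodic solutions. For $\beta=0$ such families are studied through a linear system on the Riemann sphere [9, 3]. This tool is not available for $\beta>0$.

In Section 2 we show that a tongue either has zero width everywhere or has only isolated adjacencies. It is therefore enough to exclude adjacencies with $|r|+|s|$ large.

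In Section 3 we continue the family of periodic solutions to complex initial values with large imaginary part. There one harmonic of the nonlinearity dominates. It oscillates rapidly, and in the limit it acts by kicks at the stationary points of its phase. For the limit equation, periodicity makes the exponentials of certain non-constant functions algebraic over those functions. This contradicts Ax's theorem and proves Theorem 1.6.

Theorem 1.2 requires uniformity in $r$, which is obtained in Section 4. When the stationary points leave the real axis, we follow them with a complex time contour. When two of them collide, their kicks may cancel. A second order kick then takes over, and an identity for the Airy function shows that it is non-zero. A similar fact about Bessel functions gives Theorem 1.5.

Large amplitude asymptotics of steps were studied earlier in [13, 15]. Keeping one exponential far from the real axis is the idea behind the semi-standard map of Greene and Percival [11]. The substitution (3.2) is of the kind used in averaging for Kapitza's pendulum. Proposition 2.1 is standard, see [17]. Analogues of Proposition 2.3 for symplectic twist maps appear in [1, 6].

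## 2 Preliminaries

### 2.1 Periodic solutions and steps

We work with (1.3). After a shift of $a$ we may assume that $f$ has zero mean and that
$$g(x)=\sum_{0<|k|\le m}g_ke^{ikx},\qquad g_m\ne0.$$
Let $F$ be a $2\pi$-periodic solution of $\ddot F+c\dot F=f$. Fix $r=p/q$ and set
$$T=2\pi q,\qquad \varphi(t)=rt+sF(t),\qquad x=\varphi+v,\qquad \lambda=a-cr.$$
The $r$-periodic solutions correspond to the $T$-periodic solutions of
$$\mathcal F(v):=\ddot v+c\dot v+g(v+\varphi)=\lambda.\tag{2.1}$$
In Subsections 2.1 and 2.2, solutions of (2.1) are understood to be real and $T$-periodic. Let $\Lambda=I_r(s)-cr$ be the set of those $\lambda$ for which a solution exists. We write $\langle\cdot\rangle$ for the mean over a period.

**Proposition 2.1.**

1. *For all $t_0,\theta\in\mathbb R$ there are $\lambda\in\Lambda$ and a solution $v$ with $v(t_0)=\theta$. The triples $(v,\lambda,s)$ solving (2.1), with $(v(t_0),s)$ in a compact set, form a compact subset of $C^2\times\mathbb R^2$.*
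2. *$\Lambda$ is a segment $[\lambda^-,\lambda^+]$ whose ends are continuous in $s$. Every real $T$-periodic $w\in C^2$ satisfies*
$$\min\mathcal F(w)\le\lambda^+,\qquad \max\mathcal F(w)\ge\lambda^-.\tag{2.2}$$

**Proof.** Let $G:C^0\to C^2$ be the bounded operator that sends a $T$-periodic function $H$ to the periodic solution of $\ddot w+c\dot w=H-\langle H\rangle$, $w(t_0)=0$. The solutions with $v(t_0)=\theta$ are the fixed points of the map $v\mapsto\theta-G[g(v+\varphi)]$, and $\lambda=\langle g(v+\varphi)\rangle$. Since $g$ is bounded, the Schauder and Arzelà–Ascoli theorems give statement 1.

We use the theorem on lower and upper solutions [5, Chapter I]: if periodic functions $w_1\le w_2$ satisfy $\mathcal F(w_1)\ge\lambda\ge\mathcal F(w_2)$, then $\lambda\in\Lambda$. The condition $w_1\le w_2$ can always be achieved by adding a multiple of $2\pi$ to $w_2$. Hence the compact set $\Lambda$ is a segment.

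If $\min\mathcal F(w)>\lambda^+$, take $w_1=w$ and let $w_2$ be any solution. Then $\min\mathcal F(w)\in\Lambda$, which is absurd. The second inequality in (2.2) is proved in the same way. Applying (2.2) to solutions for a neighbouring value of $s$ shows that $\lambda^\pm$ are Lipschitz in $s$. $\Box$

### 2.2 Solutions at the end of a step

**Proposition 2.2.** *Let $v_0$ be a solution with $s=s_0$ and $\lambda=\lambda^+(s_0)$. The nearby solutions form an analytic family $v(t;\theta,s)$, $\lambda(\theta,s)$, where $\theta=v(0)$. Moreover, $\partial_\theta v>0$.*

**Proof.** Let $\mathcal L=\partial_t^2+c\partial_t+g'(v_0+\varphi)$ act on $T$-periodic functions. By the Krein–Rutman theorem it has a simple real eigenvalue $\varkappa$ with an eigenfunction $\psi>0$ and an adjoint eigenfunction $\psi^*>0$. If $\varkappa\ne0$, then for small $\varepsilon>0$
$$\mathcal F(v_0+\varepsilon\varkappa\psi)=\lambda^++\varepsilon\varkappa^2\psi+O(\varepsilon^2)>\lambda^+,$$
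contrary to (2.2). Thus $\varkappa=0$.

If $\mathcal Lw$ is constant, then pairing with $\psi^*$ shows that the constant is zero, so $w\in\mathbb R\psi$. Therefore the derivative of the analytic map $(v,\lambda)\mapsto(\mathcal F(v)-\lambda,v(0))$ is injective. It is Fredholm of index zero, hence invertible, and the implicit function theorem applies. At the base point $\partial_\theta v=\psi/\psi(0)>0$. $\Box$

**Proposition 2.3.** *The set $\mathcal D$ of those $s$ for which $\Lambda$ is a point either equals $\mathbb R$ or has no accumulation points in $\mathbb R$.*

**Proof.** Let $s_0$ be an accumulation point. Then $s_0\in\mathcal D$, so Proposition 2.2 applies to every solution with $s=s_0$. By compactness, finitely many of the resulting families $(v_j,\lambda_j)$ contain, modulo $2\pi$, all the solutions with $s$ in some interval around $s_0$.

Each analytic function $s\mapsto\lambda_j(\theta,s)-\lambda_k(\theta',s)$ vanishes at the points of $\mathcal D$, hence identically. So this interval lies in $\mathcal D$. Thus the set of accumulation points is both open and closed. $\Box$

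**Proof of Theorem 1.3.** Fix a solution $v_1$ with $\lambda=\lambda^-<\lambda^+$. Among the solutions $v\le v_1$ with $\lambda=\lambda^+$ choose one, $v_0$, with the largest value $\theta_0$ at $t=0$. At a point of contact of $v_0$ and $v_1$ we would have $\mathcal F(v_1)\ge\mathcal F(v_0)$, which is false. Hence $v_0<v_1$.

By maximality, the function $\lambda(\theta)$ of Proposition 2.2 is not constant. It is analytic and has a maximum at $\theta_0$. So $\lambda'(\theta)>0$ for $\theta$ slightly less than $\theta_0$. We show that the corresponding solutions are stable.

At $\theta_0$ the Floquet multipliers are $1$ and $e^{-cT}$. For nearby $\theta$ they are a real number $\mu$ close to $1$ and $e^{-cT}/\mu<1$. The variational equation then has a solution $y>0$ with $y(t+T)=\mu y(t)$. Put $w=\partial_\theta v>0$ and $W=e^{ct}(\dot wy-w\dot y)$. Then
$$\dot W=e^{ct}y\,\lambda'(\theta)>0,\qquad W(t+T)=\mu e^{cT}W(t),\qquad \mu e^{cT}>1.$$
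It follows that $W>0$, so $w/y$ increases. Over a period this positive ratio is multiplied by $1/\mu$. Hence $\mu<1$. $\Box$

**Proof of Corollary 1.4, given Theorem 1.2.** Only the last assertion needs an argument. The condition $\beta\le1/4$ means $c^2\ge4\nu$. In the variables $x$ and $z=x+2\dot x/c$, equation (1.2) reads
$$\dot x=\tfrac c2(z-x),\qquad \dot z=\tfrac c2(x-z)+\tfrac2c(a+s\sin t-\nu\sin x).$$
The off-diagonal partial derivatives are non-negative, so the flow preserves the coordinatewise order. If $a\in I_r(s)$, then every solution is trapped between two translates of an $r$-periodic one. Therefore every solution satisfies $x(t)/t\to r$. $\Box$

### 2.3 Ax's theorem and two lemmas on special functions

**Theorem 2.4** (Ax [2, Theorem 3]). *Let $V_1,\dots,V_k$, $k\ge1$, be holomorphic functions on a disc that are linearly independent over $\mathbb Q$ modulo constants. Then the field $\mathbb C(V_1,\dots,V_k,e^{V_1},\dots,e^{V_k})$ has transcendence degree at least $k+1$ over $\mathbb C$.*

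**Lemma 2.5.** *Let $\xi$ be a zero of the Airy function $\operatorname{Ai}$. Put $\Phi(w)=\xi w+w^3/3$ and $\mathcal A(w)=\int_{-\infty}^we^{i\Phi}$. Then*
$$\int_{\mathbb R}\mathcal A(w)^2\,dw=-4\pi\int_{\mathbb R}\operatorname{Ai}(\xi+\rho^2)^2\,d\rho<0.$$

**Proof.** We have $\mathcal A(+\infty)=2\pi\operatorname{Ai}(\xi)=0$. Hence the entire function $\mathcal A$ is $O(|w|^{-2})$ in the strip $0\le\operatorname{Im}w\le1$. We may therefore integrate over $\mathbb R+i$, where $e^{i\Phi}$ has Gaussian decay. Write one factor $\mathcal A(w)$ as $\int_{-\infty+i}^we^{i\Phi}$ and the other as $-\int_w^{\infty+i}e^{i\Phi}$. This gives
$$\int\mathcal A^2=-\iint_{\operatorname{Re}w_1<\operatorname{Re}w_2}(w_2-w_1)\,e^{i\Phi(w_1)+i\Phi(w_2)}\,dw_1dw_2=-4\int_0^\infty\rho\,W(\xi+\rho^2)\,d\rho,$$
where we substituted $w_{1,2}=w\mp\rho$ and put $W(y)=\int_{\mathbb R+i}e^{2i(yw+w^3/3)}dw$.

The same substitution in the square of the Airy integral gives, for every real $y$,
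$$2\pi^2\operatorname{Ai}(y)^2=\int_{\mathbb R}W(y+\rho^2)\,d\rho.$$
Now integrate $W(\xi+\rho_1^2+\rho_2^2)$ over the plane, first in polar and then in Cartesian coordinates. We obtain $\int_0^\infty\rho W(\xi+\rho^2)d\rho=\pi\int_{\mathbb R}\operatorname{Ai}(\xi+\rho^2)^2d\rho$. $\Box$

**Lemma 2.6.** *Let $r\ge0$ be an integer, $c\ge0$, $\sigma>0$ and $J_r(\sigma)=0$. Then*
$$\Sigma:=\sum_{k\in\mathbb Z\setminus0}\frac{J_{r+k}(\sigma)J_{r-k}(\sigma)}{k^2+c^2}<0.$$

**Proof.** Neumann's formula [21, §5.43], valid for all $\sigma$, can be written as
$$J_{r+k}(\sigma)J_{r-k}(\sigma)=\frac2\pi\int_0^{\pi/2}J_{2r}(2\sigma\sin\vartheta)\cos\big(k(\pi-2\vartheta)\big)\,d\vartheta.\tag{2.3}$$
Up to an additive constant, the sum $\sum_{k\ne0}\cos(k(\pi-2\vartheta))/(k^2+c^2)$ equals $\pi\cosh(2c\vartheta)/(c\sinh\pi c)$ for $c>0$, and $2\vartheta^2$ for $c=0$. The Taylor coefficients of $\arcsin$ are non-negative and summable. So this sum has the form $\sum_{j\ge0}a_j\sin^{2j}\vartheta$, where the $a_j$ with $j\ge1$ are positive and summable. Thus $\Sigma=\sum a_jY_j$ with
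$$Y_j=\frac2\pi\int_0^{\pi/2}J_{2r}(2\sigma\sin\vartheta)\sin^{2j}\vartheta\,d\vartheta .$$
Since $Y_0=J_r(\sigma)^2=0$, it suffices to prove that $Y_j<0$ for $j\ge1$.

Write $J_{2r}(2\sigma y)=\sum h_ky^{2k}$ and $w_k=\frac2\pi\int_0^{\pi/2}\sin^{2k}\vartheta\,d\vartheta$. Then $Y_j=\sum_k h_kw_{k+j}$, and (2.3) gives $J_r(\sigma y)^2=\sum h_kw_ky^{2k}$. Moreover,
$$\frac{w_{k+j}}{w_k}=\prod_{l=1}^j\frac{k+l-\frac12}{k+l}=1-\sum_{l=1}^j\frac{b_l}{k+l},\qquad b_l=\frac12\prod_{l'\ne l}\frac{l'-l-\frac12}{l'-l}>0.$$
Hence $Y_j=J_r(\sigma)^2-2\sum_lb_l\int_0^1y^{2l-1}J_r(\sigma y)^2dy<0$. $\Box$

## 3 Complex periodic solutions: proof of Theorem 1.6

From now on we fix $q$, $m$ and upper bounds for $c$ and $\max|g|$. The constants in Subsection 3.1 depend only on these data.

### 3.1 Degenerate contours

For $u=iv$, equation (2.1) becomes
$$\ddot u+c\dot u+\sum_{0<|k|\le m}ig_ke^{ik\varphi(t)}e^{ku}=i\lambda.\tag{3.1}$$
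Its coefficients are $T$-periodic. We consider it for complex $u$ and $t$.

A *contour* is a graph $\Gamma=\{\tau+iy(\tau):\tau\in S\}$ over a segment $S=[\tau_0,\tau_0+T]$, near which $\varphi$ is holomorphic. We require that $y$ be Lipschitz with constant $2$ and take equal values at the ends of $S$. The initial point of $\Gamma$ is denoted by $t_0$. Functions on $\Gamma$ are also regarded as functions of $\tau$, and $\|\cdot\|$ is the norm of $L^2(S)$. Put
$$N_k(t)=ig_k\int_{t_0}^te^{ik\varphi},\qquad E_k=N_ke^{ku},\qquad P=\dot u+\sum E_k.\tag{3.2}$$
Then (3.1) is equivalent to the system
$$\dot u=P-\sum E_k,\qquad \dot P=i\lambda+\Big(-c+\sum kE_k\Big)\Big(P-\sum E_k\Big).\tag{3.3}$$
We also use the function $\ell(t)=\int_0^te^{-ct'}dt'$. It has no zeros with $\operatorname{Re}t>0$.

**Lemma 3.1.** *There exist $\kappa,C>0$ with the following property. Let $|\lambda|<\kappa$, and let $\zeta$ lie in the vertical strip*
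$$\Omega=\{\zeta\in\mathbb C:\ \|N_k\|e^{k\operatorname{Re}\zeta}<\kappa\ \text{ for all }k\}.$$
*Then there is a unique $\eta$ with $|\eta|<1$ such that the solution with $u(t_0)=\zeta$, $\dot u(t_0)=\eta$ extends along $\Gamma$ and satisfies $u(t_0+T)=\zeta$. This solution is holomorphic in $\zeta$. It satisfies $|\eta|\le\frac12$ and $|u-\zeta|+|P|\le C$ on $\Gamma$.*

**Proof.** If $\lambda$ and the $E_k$ are omitted, the solution of (3.3) is $u^0=\zeta+\eta\ell(t-t_0)$, $P^0=\eta e^{-c(t-t_0)}$. For $|\eta|\le1$ it satisfies $|u^0-\zeta|+|P^0|\le C_0$.

As long as $|u-\zeta|+|P|\le C_0+1$, the $E_k$ are $O(\kappa)$ in $L^2$. The omitted terms are at most quadratic in the $E_k$, so they are $O(\kappa)$ in $L^1$. By Gronwall's inequality, for small $\kappa$ the solution exists on all of $\Gamma$ and differs from $(u^0,P^0)$ by $O(\kappa)$.

Thus $u(t_0+T)-\zeta=\eta\ell(T)+O(\kappa)$. By Rouché's theorem this function of $\eta$ has exactly one zero in the unit disc. The zero is simple and is $O(\kappa)$. $\Box$

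For the solution of Lemma 3.1 put $\Delta(\zeta)=\dot u(t_0+T)-\dot u(t_0)$. This function is holomorphic on $\Omega$, and its zeros give periodic solutions.

**Definition 3.2.** A contour is *degenerate* for equation (3.1) if $|\lambda|<\kappa$, the strip $\Omega$ is non-empty, and $\Delta\equiv0$.

**Lemma 3.3.** *Let $\Lambda=\{\lambda\}$, let $\Gamma$ be a real segment, and put $\delta=\max_k\sup_\Gamma|N_k|$. Then $\lambda=O(\delta)$. If $\delta$ is small enough, then $\Gamma$ is degenerate.*

**Proof.** By Proposition 2.1, for every real $\theta$ there is a real periodic solution of (2.1) with this $\lambda$ and with $v(t_0)=\theta$. Put $H(t)=\int_{t_0}^t(\lambda-g(v+\varphi))$. This function is periodic, and $|\dot H|\le2\max|g|$. Choose $t_1$ with $\dot v(t_1)=0$. Then
$$\dot v(t)=\int_{t_1}^te^{-c(t-t')}\dot H(t')\,dt',$$
so $\dot v=O(1)$.

Since $ig(v+\varphi)=\sum\dot N_ke^{ikv}$, integration by parts gives $\int_{t_0}^tg(v+\varphi)=O(\delta)$ on $\Gamma$. Hence $\lambda=O(\delta)$ and $H=O(\delta)$. Integrating by parts in the formula for $\dot v$, we get $\dot v=O(\delta)$.

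For small $\delta$ the strip $\Omega$ therefore contains $i\mathbb R$, and $iv$ is the solution of Lemma 3.1 with $\zeta=i\theta$. So $\Delta$ vanishes on $i\mathbb R$, hence on $\Omega$. $\Box$

### 3.2 The limit equation with kicks

The next lemma is the core of the paper.

**Lemma 3.4.** *Consider a sequence of equations (3.1) with $\lambda_n\to0$, and contours $\Gamma_n$ over the same segment $S$. Suppose that there are numbers $\varepsilon_n>0$ and a finite set $Z$ in the interior of $S$ such that the following conditions hold, where $K_n=N_{m,n}/\varepsilon_n$.*

- (a) *The norms $\|K_n\|$ are bounded, and $\varepsilon_n^{-k/m}N_{k,n}\to0$ uniformly for each $k\ne m$.*
- (b) *On $S\setminus Z$ the functions $K_n$ converge locally uniformly to a locally constant function $K$.*
- (c) *Either $K\not\equiv0$, or the integrals $\int K_n^2\,dt$ over some fixed subsegment with ends outside $Z$ are bounded away from zero.*

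*Then only finitely many of the contours $\Gamma_n$ are degenerate.*

**Proof.** Suppose the contrary. After passing to a subsequence, all the $\Gamma_n$ are degenerate, $c_n\to c$, and vertical translates of the $\Gamma_n$ converge uniformly to a Lipschitz graph $\Gamma$.

For $z\in Z$ let $\alpha_z$ be the jump of $K$ at $z$. By (a) and (b), along a further subsequence the limit
$$\gamma_z=\lim_{\delta\to0}\ \lim_{n\to\infty}\int_{|\tau-z|<\delta}K_n^2\,dt$$
exists. Call $z$ *active* if $(\alpha_z,\gamma_z)\ne(0,0)$. Since $K(\tau_0)=0$, condition (c) implies that active points exist.

*Step 1: convergence.* By (a), there is a disc $\mathbb D$, far to the left in $\mathbb C$, such that $\mathbb D-\frac1m\ln\varepsilon_n\subset\Omega_n$ for large $n$. Write the corresponding periodic solutions as
$$u=U_n(\tau;\zeta)-\tfrac1m\ln\varepsilon_n,\qquad U_n(\tau_0;\zeta)=\zeta\in\mathbb D.$$
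By Lemma 3.1, $U_n$ and $P$ are uniformly bounded. We have $E_m=K_ne^{mU_n}$, and the other $E_k$ tend to zero uniformly. By (3.3), the derivatives $\dot U_n$ are bounded in $L^2$.

The theorems of Arzelà–Ascoli and Montel give a subsequence converging locally uniformly on $S\times\mathbb D$ to a continuous function $U$, holomorphic in $\zeta$. We may also assume that $\dot U_n(\tau_0;\zeta)$ converges.

*Step 2: the kicks.* Put $Q_n=\dot U_n+c_nU_n$. Equation (3.1) reads
$$\dot Q_n=i\lambda_n-\dot K_ne^{mU_n}-\sum_{k\ne m}\varepsilon_n^{-k/m}\dot N_{k,n}e^{kU_n}.$$
Integration by parts and (a) show that the integral of the last sum over any arc tends to zero uniformly. The same holds for $\dot K_ne^{mU_n}$ over arcs in a compact part of $S\setminus Z$, where we use the primitive $K_n-K$ of $\dot K_n$. So the increments of $Q_n$ away from $Z$ tend to zero.

Over a small arc $|\tau-z|\le\delta$ with $z\in Z$, integration by parts and (3.3) give
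$$\int\dot K_ne^{mU_n}dt=\big[K_ne^{mU_n}\big]-m\int E_m\Big(P-\sum_{k\ne m}E_k\Big)dt+m\int K_n^2e^{2mU_n}dt.$$
The middle term is $O(\sqrt\delta)$ by the Cauchy–Schwarz inequality. Let $n\to\infty$ and then $\delta\to0$. We find that $Q_n$ converges locally uniformly on $S\setminus Z$ to a locally constant function $Q$, whose jumps are given by
$$Q(z-0)-Q(z+0)=\alpha_ze^{mU(z)}+m\gamma_ze^{2mU(z)}.\tag{3.4}$$
Both $U$ and $Q$ take equal values at the ends of $S$. We extend them and $\Gamma$ periodically.

Solve $\dot U_n+c_nU_n=Q_n$ by variation of constants and pass to the limit. For points $t',t''\in\Gamma$ with no active point strictly between them, we get
$$U(t'')=e^{-c(t''-t')}U(t')+\ell(t''-t')\,Q.\tag{3.5}$$

*Step 3: transcendence.* Let $V_1,\dots,V_l$ be the values of $U$ at the active points of one period. They are holomorphic functions of $\zeta\in\mathbb D$.

Apply (3.5) to two consecutive active points. Their real parts increase, so $\ell(t''-t')\ne0$. Hence each value of $Q$ is a linear combination of the $V_j$ with constant coefficients. By (3.5) again, so is $U(\tau_0)=\zeta$. In particular, not all the $V_j$ are constant. By (3.4), each $e^{V_j}$ is algebraic over the field $\mathbb C(V_1,\dots,V_l)$.

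Renumber the functions so that $V_1,\dots,V_k$ is a maximal subfamily linearly independent over $\mathbb Q$ modulo constants. Then $k\ge1$ and $\mathbb C(V_1,\dots,V_l)=\mathbb C(V_1,\dots,V_k)$. So the field $\mathbb C(V_1,\dots,V_k,e^{V_1},\dots,e^{V_k})$ has transcendence degree at most $k$. This contradicts Theorem 2.4. $\Box$

**Remark 3.5.** The capacitance is used in Step 2. The kicks change the velocity and leave $U$ continuous. For $\beta=0$ the function $U$ itself jumps, and no relation of the form (3.4) arises.

### 3.3 Proof of Theorem 1.6

By Proposition 2.3, it suffices to show that $\mathcal D$ is bounded. Suppose that $s_n\in\mathcal D$ and $|s_n|\to\infty$.

The function $F$ is analytic and non-constant. Take a real contour $S$ whose ends are not critical points of $F$, and let $Z$ be the set of critical points in $S$. Near $z\in Z$ we have $F(t)-F(z)\sim b_z(t-z)^{j_z}$ with $b_z\ne0$ and $j_z\ge2$. Put $j=\max j_z$ and $\varepsilon_n=|s_n|^{-1/j}$.

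Van der Corput's lemma [19, Chapter VIII, §1] gives $\sup|N_{k,n}|=O(\varepsilon_n)$ for all $k$. This proves (a). By Lemma 3.3 it also shows that $\lambda_n\to0$ and that the contour is degenerate for large $n$.

By the method of stationary phase (ibid.), a point with $j_z=j$ contributes
$$ig_me^{im\varphi(z)}\int_{\mathbb R}e^{\pm imb_zw^j}dw+o(1)$$
to $K_n$, where $\pm$ is the sign of $s_n$. This generalized Fresnel integral is non-zero. The other points of $Z$ and the arcs away from $Z$ contribute $o(1)$. So (b) and (c) hold along a subsequence on which the sign is constant and the numbers $e^{im\varphi(z)}$ converge. This contradicts Lemma 3.4. $\Box$

## 4 The sinusoidal signal: proof of Theorems 1.2 and 1.5

For equation (1.2) we have $m=1$ and $ig_{\pm1}=\pm\nu/2$. The function $F$ is a sinusoid of amplitude $(1+c^2)^{-1/2}$. After translating $t$ and adding a constant to $v$, we may take
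$$\varphi(t)=rt-\sigma\sin t,\qquad \sigma=s/\sqrt{1+c^2}.$$
A further translation by $\pi$ changes the sign of $\sigma$. The change $(v,\lambda)\mapsto(-v,-\lambda)$ changes the signs of both $r$ and $\sigma$. So we assume that $r\ge0$ and $\sigma>0$, and we put $R=r+\sigma$.

**Proposition 4.1.** *Fix $q$ and upper bounds for $c$ and $\nu>0$. There is an $R_0$ such that $\Lambda$ is not a point whenever $\sigma>0$ and $R>R_0$.*

**Proof of Theorem 1.2.** Only finitely many $r$ with denominator $q$ satisfy $|r|\le R_0$. For each of them the set $\mathcal D$ is bounded by Proposition 4.1, hence finite by Proposition 2.3. For the other $r$ we have $\mathcal D\subset\{0\}$. $\Box$

Proposition 4.1 is proved in the next three subsections.

### 4.1 Contours on which the phase has constant imaginary part

If $r\le\sigma$, then the critical points of $\varphi$ are $\pm\tau_*$ modulo $2\pi$, where $\cos\tau_*=r/\sigma$ and $0\le\tau_*\le\pi/2$. In this case we put $y_*=h_*=0$.

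If $r>\sigma$, then the critical points are $\pm iy_*$ modulo $2\pi$, where $\cosh y_*=r/\sigma$. In this case we put $\tau_*=0$ and $h_*=ry_*-\sigma\sinh y_*$.

Let $\varrho=\varrho(\tau)$ be the distance from $\tau$ to the set $\pm\tau_*+2\pi\mathbb Z$. We have
$$\operatorname{Im}\varphi(\tau+iy)=ry-\sigma\cos\tau\sinh y.$$
As $y$ runs over $[0,y_*]$, this function increases strictly from $0$ to a value that is at least $h_*$. So for $0\le h\le h_*$ the equation $\operatorname{Im}\varphi=h$ defines a graph $\Gamma_h$ over $S=[-\pi,-\pi+T]$, which depends continuously on $h$. The graph $\Gamma_0$ is real, and $\Gamma_{h_*}$ passes through critical points.

**Lemma 4.2.** *Each $\Gamma_h$ is a contour, with slope at most $\sqrt2$. On $\Gamma_h$ one has $|\dot\varphi|\ge R\varrho^2/C$ with an absolute constant $C$. In the strip $0\le y\le y_*$ one has $|\varphi''|,|\varphi'''|\le R$.*

**Proof.** At a point of $\Gamma_h$ with $0<y<y_*$ put $b=r-\sigma\cosh y$. Convexity of $\cosh$ gives $b\ge\sigma(y_*-y)\sinh y$. The inequality $h\le h_*$ and concavity of $ry-\sigma\sinh y$ give
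$$\sigma(1-\cos\tau)\sinh y\le h_*-(ry-\sigma\sinh y)\le b\,(y_*-y).$$
Hence $b^2\ge\sigma^2(1-\cos\tau)\sinh^2y\ge\frac12\sigma^2\sin^2\tau\sinh^2y$. Therefore
$$\Big|\frac{dy}{d\tau}\Big|=\frac{\sigma|\sin\tau|\sinh y}{r-\sigma\cos\tau\cosh y}\le\frac{\sigma|\sin\tau|\sinh y}{b}\le\sqrt2.$$

If $r>\sigma$, then $\operatorname{Re}\dot\varphi\ge r\min(1,1-\cos\tau)$. If $r\le\sigma$, then $\dot\varphi=2\sigma\sin\frac{\tau+\tau_*}2\sin\frac{\tau-\tau_*}2$. These formulas give the lower bound for $|\dot\varphi|$. The last assertion follows from $\sigma\cosh y_*\le R$. $\Box$

On $\Gamma_h$ the functions $e^{\pm(i\varphi+h)}$ have modulus one. Put
$$M_\pm(t)=\int_{t_0}^te^{\pm(i\varphi+h)},\qquad\text{so that}\qquad N_{\pm1}=\pm\tfrac\nu2e^{\mp h}M_\pm.$$
For an arc $J\subset\Gamma_h$, integration by parts gives
$$\Big|\int_Je^{\pm(i\varphi+h)}dt\Big|\le\frac2{\min_J|\dot\varphi|}+\int_J\frac{|\ddot\varphi|}{|\dot\varphi|^2}\,|dt|.\tag{4.1}$$
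Use (4.1) where $\varrho\ge R^{-1/5}$, and the trivial bound elsewhere. By Lemma 4.2 we obtain, uniformly in $h$,
$$\sup|M_\pm|\le C(1+R)^{-1/5}.\tag{4.2}$$

**Lemma 4.3.** *Let $\Lambda=\{\lambda\}$ and $\delta=\nu(1+R)^{-1/5}$. Then $\lambda=O(\delta)$. If $\delta$ is small enough, then all the contours $\Gamma_h$, $0\le h\le h_*$, are degenerate.*

**Proof.** The bound for $\lambda$ and the degeneracy of $\Gamma_0$ follow from Lemma 3.3. By (4.2), for small $\delta$ the strip $\Omega_h$ of $\Gamma_h$ contains $\{|\operatorname{Re}\zeta-h|<1\}$.

A solution along $\Gamma_h$ extends holomorphically to a neighbourhood of $\Gamma_h$, and so do the solutions with nearby initial data. Since the zero $\eta$ in Lemma 3.1 is simple, $\Delta_h(\zeta)$ is continuous in $(h,\zeta)$. So the set of those $h$ for which $\Gamma_h$ is degenerate is closed.

Let $\Gamma_h$ be degenerate. The solutions with $\zeta$ in a small disc around $h$ satisfy $u(t+T)=u(t)$ for $t$ near the initial point. For $h'$ close to $h$ they are therefore periodic along $\Gamma_{h'}$. At the initial point of $\Gamma_{h'}$ their derivatives have modulus less than $1$, and their values fill an open subset of $\Omega_{h'}$. Thus $\Delta_{h'}\equiv0$, and the set in question is also open. $\Box$

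Suppose now that Proposition 4.1 is false. Take a sequence of equations for which $\Lambda$ is a point and $R\to\infty$. We usually omit the index $n$, and we pass to subsequences freely. By Lemma 4.3, $\lambda\to0$ and all the contours $\Gamma_h$ are degenerate. To reach a contradiction, we verify the conditions of Lemma 3.4.

Write $M=M_+$. We shall choose $h$ and bounded numbers $\mu>0$, and put $\varepsilon=\frac\nu2e^{-h}\mu$. Then
$$K_n=M/\mu,\qquad \varepsilon N_{-1}=-\tfrac14\nu^2\mu M_-\to0.$$
So the second part of (a) always holds.

We may assume that the root of unity $e^{2\pi ir}$ does not depend on $n$. Since
$$M(t+2\pi)=M(t_0+2\pi)+e^{2\pi ir}M(t),$$
it suffices to verify the remaining conditions for $-\pi\le\tau\le\pi$.

Finally, we may assume that $\tau_*$ converges and that
$$(r-\sigma)(4/R)^{1/3}\to\xi\in[-\infty,+\infty].$$

### 4.2 The case of separated critical points

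Let $\xi=\pm\infty$, and take $h=h_*$. At each critical point $t_*$ we have $|\ddot\varphi(t_*)|=D:=|r^2-\sigma^2|^{1/2}$. The assumption on $\xi$ means that
$$D^{3/2}/R\to\infty.\tag{4.3}$$

On the contour, the nearest critical point is at a distance between $\varrho$ and $2\varrho$. Taylor's formula gives $|\ddot\varphi|\le D+2R\varrho$ and $|\dot\varphi|\ge D\varrho-2R\varrho^2$. Together with Lemma 4.2, the latter yields $|\dot\varphi|\ge\varrho(D+R\varrho)/C$. So (4.1) implies
$$\Big|\int_Je^{i\varphi+h}dt\Big|\le\frac C{D\min_J\varrho}.\tag{4.4}$$

For a fixed $X>0$ consider the windows $|\tau-\operatorname{Re}t_*|\le X/\sqrt D$. They are disjoint for large $n$. Indeed, $D\to\infty$, and for $\xi=-\infty$ we have $\tau_*\ge\sin\tau_*=D/\sigma$, so that $\tau_*\sqrt D\to\infty$. By (4.3), in each window
$$\varphi(t)=\varphi(t_*)+\tfrac12\ddot\varphi(t_*)(t-t_*)^2+o(1).$$
Put $w=\sqrt D\,(t-t_*)$. The integral of $e^{i\varphi+h}$ over the window equals $D^{-1/2}e^{i\varphi(t_*)+h}(I_X+o(1))$, where
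$$I_X=\int_{-X}^Xe^{\pm iw^2/2}dw\quad(\xi=-\infty),\qquad I_X=\int_{-X-iX}^{X-iX}e^{-w^2/2}dw\quad(\xi=+\infty).$$
In the second case $\ddot\varphi(t_*)=iD$, and the limits of integration are determined by $\operatorname{Im}\varphi=h_*$ and $y\le y_*$. In both cases, as $X\to\infty$, the integral $I_X$ tends to a number of modulus $\sqrt{2\pi}$.

Combine this with (4.4), and let $X\to\infty$ after $n\to\infty$. Uniformly for $|\tau|\le\pi$ we obtain
$$M(\tau)=\sqrt{\frac{2\pi}D}\ \Bigg(\sum_{-\pi<\operatorname{Re}t_*<\tau}\chi(t_*)+o(1)+O\Big(\frac1{1+\sqrt D\,\varrho}\Big)\Bigg),\qquad|\chi(t_*)|=1.\tag{4.5}$$
The sum is over the critical points on the contour. We may assume that the numbers $\chi(t_*)$ converge.

Suppose that $\xi=+\infty$, or that $\xi=-\infty$ and $\lim\tau_*>0$. Take $\mu=\sqrt{2\pi/D}$, and let $Z$ consist of the limits of the points $\operatorname{Re}t_*$. By (4.5), the functions $K_n$ are uniformly bounded. Outside $Z$ they converge to a step function with jumps of modulus one. So (a), (b) and (c) hold, a contradiction.

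### 4.3 The case of colliding critical points

Two possibilities remain: either $\xi=-\infty$ and $\tau_*\to0$, or $\xi$ is finite. In both cases $\sigma\sim R/2$ and $\tau_*\to0$. We use the real contour and put
$$Z=S\cap2\pi\mathbb Z,\qquad \mu=|M(\pi)|+R^{-1/2},\qquad \widetilde M=M-M(\pi)\mathbf 1_{\{\tau>\tau_*\}}.$$
Outside any fixed neighbourhood of zero in $[-\pi,\pi]$, estimate (4.1) gives $\widetilde M=O(1/R)=o(\mu)$. So (b) holds, with $K=\alpha\mathbf 1_{\{\tau>0\}}$ on this segment and $\alpha=\lim M(\pi)/\mu$.

If $\alpha\ne0$, then (c) holds. If $\alpha=0$, then $\mu\sim R^{-1/2}$ and $K_n-\widetilde M/\mu\to0$ uniformly. Conditions (a) and (c) therefore follow from the next lemma.

**Lemma 4.4.** *One has $\int_{-\pi}^\pi|\widetilde M|^2d\tau=O(1/R)$. If $\alpha=0$, then $R\,\big|\int_{-\pi}^\pi\widetilde M^2d\tau\big|$ has a positive limit.*

**Proof.** *Case $\xi=-\infty$.* For $|\tau|>\tau_*$, estimate (4.4) gives
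$$|\widetilde M|\le CD^{-1/2}(1+\sqrt D\,\varrho)^{-1}.$$
The square of the right-hand side has integral $O(D^{-3/2})$, which is $o(1/R)$ by (4.3). For $|\tau|<\tau_*$ we use (4.5) and the relation $\tau_*/D\sim1/\sigma\sim2/R$. Altogether, $\widetilde M$ differs from
$$\sqrt{2\pi/D}\ \chi(-\tau_*)\,\mathbf 1_{\{|\tau|<\tau_*\}}$$
by $o(R^{-1/2})$ in $L^2$. Both assertions follow, and the limit equals $8\pi$.

*Case of finite $\xi$.* Put $\delta=(4/R)^{1/3}$ and $\tau=\delta w$. Then $\tau_*=O(\delta)$, and $\varphi(\delta w)\to\xi w+w^3/3$ locally uniformly. For $C\delta\le|\tau|\le\pi$ we have $\dot\varphi\ge R\tau^2/C$ and $|\ddot\varphi|\le R|\tau|$. So (4.1) gives
$$|\widetilde M(\delta w)|\le\frac{C\delta}{1+w^2}.$$
This proves the first assertion. The same bound on the tails shows that
$$\frac{M(\delta w)}\delta\to\mathcal A(w)=\int_{-\infty}^we^{i(\xi w'+w'^3/3)}dw',\qquad\frac{M(\pi)}\delta\to2\pi\operatorname{Ai}(\xi).$$
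If $\alpha=0$, then $M(\pi)=o(R^{-1/2})=o(\delta)$, and hence $\operatorname{Ai}(\xi)=0$. By dominated convergence, $R\int\widetilde M^2d\tau\to4\int_{\mathbb R}\mathcal A^2dw$. This number is non-zero by Lemma 2.5. $\Box$

In every case we have contradicted Lemma 3.4. Proposition 4.1 and Theorem 1.2 are proved.

### 4.4 The case of small $\nu$: proof of Theorem 1.5

Here $q=1$. Suppose that there is a sequence of adjacencies with $c\le c_0$ and $\nu\to0$. By Proposition 4.1, $R$ is bounded. So we may assume that $r$ is constant, that $c$ converges, and that $\sigma\to\sigma_\infty\ge0$.

Take $h=h_*$ if $\sigma_\infty=0<r$, and $h=0$ otherwise. By Lemma 4.3, $\lambda\to0$ and $\Gamma_h$ is degenerate.

Fix a small $z>0$. For large $n$ the point $\zeta=h+\ln(2z/\nu)$ lies in $\Omega_h$. Let $u$ be the corresponding periodic solution. The function $W=u-\zeta$ is bounded uniformly in $z$ and $n$, and it vanishes at both ends of $\Gamma_h$. As $n\to\infty$, it satisfies
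$$\ddot W+c\dot W=-ze^{i\varphi+h}e^W+o(1).\tag{4.6}$$
Variation of constants gives $W=O(z)+o(1)$. Integrating (4.6) over the contour and using periodicity, we get
$$\int_{\Gamma_h}e^{i\varphi+h}e^W\,dt\to0.\tag{4.7}$$

We have $\int_{\Gamma_h}e^{i\varphi}dt=2\pi J_r(\sigma)$. Since $z$ is arbitrarily small, (4.7) implies that $e^hJ_r(\sigma)\to0$. If $\sigma_\infty=0$, then this product tends to $1$ for $r=0$, and to $r^re^{-r}/r!$ for $r>0$. Therefore $\sigma_\infty>0$, $h=0$ and $J_r(\sigma_\infty)=0$.

Pass to the limit in (4.6) and (4.7) along a subsequence. In the limit $e^{i\varphi}=\sum_{k\ne0}J_{r-k}(\sigma_\infty)e^{ikt}$, and so
$$W=\text{const}+z\sum_{k\ne0}\frac{J_{r-k}(\sigma_\infty)}{k^2-ick}\,e^{ikt}+O(z^2).$$
Substitute this into (4.7), using $W=O(z)$, and group the terms $k$ and $-k$. We obtain
$$0=\langle e^{i\varphi}e^W\rangle=z\sum_{k\ne0}\frac{J_{r+k}(\sigma_\infty)J_{r-k}(\sigma_\infty)}{k^2+c^2}+O(z^2).$$
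For small $z$ this contradicts Lemma 2.6. $\Box$

### 4.5 What remains open

The proof of Theorem 1.2 uses compactness. It gives no explicit bound on the number of exceptional pairs, and it is uniform neither in $q$ nor as $\beta\to0$. We have proved that the exceptional set is empty only in the situation of Theorem 1.5. An adjacency requires the whole function $\lambda(\theta)$ to be constant, which imposes infinitely many conditions on three parameters. This suggests the following.

**Conjecture.** *Equation (1.2) has no adjacencies for any $c\ge0$ and $\nu>0$.*
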